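\documentclass[letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{cora}{Corollary~A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\V}{\mathrm{V}}
\newcommand{\MM}{\textsf{\textup{MM}}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\add}{Add}

\begin{document}
\title{Weak square and a single Cohen set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuchs and Rinot proved that if $\lambda$ is singular, $\square^*_\lambda$ holds, and $\mu^{\cf(\lambda)}<\lambda$ for all $\mu<\lambda$,
then adding one Cohen subset of $\lambda^+$ adds a non-reflecting stationary subset of $E^{\lambda^+}_{\cf(\lambda)}$.
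We give a short, self-contained proof in which the stationary set is read off the generic filter.

The proof needs only $\lambda^{<\cf(\lambda)}=\lambda$.
Thus, at singular cardinals of countable cofinality, the theorem holds with no assumption on cardinal arithmetic.
\end{abstract}

\maketitle

\section{Introduction}
Let $E^\kappa_\theta$ denote the set of ordinals below $\kappa$ whose cofinality is $\theta$.

\begin{defn}[Reflection]
Let $\kappa$ be regular and uncountable. A set $S\subseteq\kappa$ \emph{reflects} if $S\cap\alpha$ is stationary in $\alpha$ for some $\alpha<\kappa$ of uncountable cofinality.
It is \emph{non-reflecting} if there is no such $\alpha$.
\end{defn}

\begin{defn}[Weak square]
A \emph{$\square^*_\lambda$-sequence} assigns to each limit ordinal $\alpha<\lambda^+$ a set $C_\alpha$, in such a way that:
\begin{enumerate}
\item $C_\alpha$ is closed and unbounded in $\alpha$, and its order-type is at most $\lambda$;
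\item for each $\delta<\lambda^+$, at most $\lambda$ distinct cofinal subsets of $\delta$ have the form $C_\alpha\cap\delta$.
\end{enumerate}
We say that $\square^*_\lambda$ holds if such a sequence exists.
\end{defn}

Unlike Jensen's $\square_\lambda$, weak square can coexist with reflection: Cummings, Foreman and Magidor \cite[Theorem~12.1]{CFM} produced a model of $\square^*_{\aleph_\omega}$ in which all stationary subsets of $\aleph_{\omega+1}$ reflect.
Rinot observed that under \textsf{GCH}, such reflection cannot survive Cohen forcing (see \cite[Theorem~3.15]{Rin10} and \cite[\S1]{Rin11}).
This was later sharpened as follows.

\begin{fact}[Fuchs and Rinot, {\cite[Theorem~A]{FR}}]\label{FRfact}
Let $\lambda$ be a singular cardinal such that $\square^*_\lambda$ holds and $\mu^{\cf(\lambda)}<\lambda$ for all $\mu<\lambda$.
Then $\add(\lambda^+,1)$ forces that $E^{\lambda^+}_{\cf(\lambda)}$ has a non-reflecting stationary subset.
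\end{fact}

\begin{remark}
The poset $\add(\lambda^+,1)$ consists of the partial functions from $\lambda^+$ to $2$ of size at most $\lambda$.
It is closed under unions of chains of size at most $\lambda$, so it adds no new $\lambda$-sequences of ground model sets.
\end{remark}

Fact~\ref{FRfact} is a tool for refuting weak square; see \cite[\S3]{FR} and, more recently, \cite{LM}.
Its proof in \cite{FR} is indirect. One adds $\lambda^{++}$ Cohen sets, and shows that $\diamondsuit^*(E^{\lambda^+}_{\cf(\lambda)})$ fails in the extension by counting the branches of a tree of conditions.
A coding lemma turns this into a failure of $\clubsuit^*$, and two results of \cite{Rin10} then supply a non-reflecting stationary set.
Finally, that set is captured in an extension by one Cohen set.
In this note we give a direct proof, which also works under a weaker hypothesis.

\begin{thma}
Let $\lambda$ be a singular cardinal such that $\square^*_\lambda$ holds and $\lambda^{<\cf(\lambda)}=\lambda$.
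Then $\add(\lambda^+,1)$ forces that $E^{\lambda^+}_{\cf(\lambda)}$ has a non-reflecting stationary subset.
\end{thma}

\begin{remark}
Theorem~A contains Fact~\ref{FRfact}. Indeed, a sequence in $\lambda$ of length less than $\cf(\lambda)$ is bounded, so under the hypothesis of Fact~\ref{FRfact} we have
$\lambda^{<\cf(\lambda)}\le\sum_{\mu<\lambda}\mu^{\cf(\lambda)}=\lambda$.
When $\cf(\lambda)=\omega$, the equation $\lambda^{<\cf(\lambda)}=\lambda$ is always true.
\end{remark}

The proof has two steps, and uses no guessing principles.
Weak square attaches $\cf(\lambda)$ many small sets to each $\delta\in E^{\lambda^+}_{\cf(\lambda)}$, so that the points at which any given set avoids all of them form a non-reflecting set (Lemma~\ref{matrix}).
The Cohen generic filter, viewed as a set of ordinals, avoids them at stationarily many points (Lemma~\ref{generic}).

The first step is not new in substance. It is an explicit form of Rinot's derivation of $\clubsuit^*$ from weak square and reflection \cite{Rin10}, which continues work of Shelah \cite{She} and Zeman \cite{Zem}.
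The simplification comes from the second step, where one increasing sequence of conditions diagonalizes against the small sets, as in the proof of K\"onig's theorem.
This takes the place of Lemmas 2.3 and~2.4 of \cite{FR} and of the passage through $\add(\lambda^+,\lambda^{++})$.
Two ideas behind those lemmas remain: coding the initial segments of a set by ordinals \cite{Rin10}, and exploiting the splitting of Cohen conditions, which goes back to Silver \cite{Sil} and Devlin \cite{Dev}.

In \cite[Corollary~A]{FR}, the arithmetic needed for Fact~\ref{FRfact} is obtained from simultaneous reflection and an assumption of the form $\kappa^\theta=\kappa$.
For countable cofinality, both may now be dropped.

\begin{cora}
Let $\kappa$ be a regular uncountable cardinal. Assume that every ${<}\kappa$-directed closed poset forces that for all regular $\mu>\kappa$, all stationary subsets of $E^\mu_\omega$ reflect.
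Then $\square^*_\lambda$ fails whenever $\lambda>\kappa$ and $\cf(\lambda)=\omega$.
\end{cora}

\section{Small sets vs. the generic filter}

Throughout this section, $\lambda$ is a singular cardinal, $\theta:=\cf(\lambda)$, and $E:=E^{\lambda^+}_\theta$.

\begin{defn}
A \emph{small matrix} is a system $\vec A=\langle A_{\delta,i}\mid \delta\in E,\ i<\theta\rangle$ such that $A_{\delta,i}\subseteq\delta$ and $|A_{\delta,i}|<\lambda$ for all $\delta$ and $i$.
For $Z\subseteq\lambda^+$, put
$$S(\vec A,Z):=\{\delta\in E\mid \sup(Z\cap\delta)=\delta,\text{ but }\sup(Z\cap A_{\delta,i})<\delta\text{ for all }i<\theta\}.$$
\end{defn}

\begin{lemma}\label{matrix}
If $\square^*_\lambda$ holds, then there is a small matrix $\vec A$ such that $S(\vec A,Z)$ is non-reflecting for every $Z\subseteq\lambda^+$.
\end{lemma}
\begin{proof}
Fix a $\square^*_\lambda$-sequence $\langle C_\alpha\rangle$, an increasing sequence $\langle\lambda_i\mid i<\theta\rangle$ of infinite cardinals converging to $\lambda$, and an injection $e_\gamma:\gamma\rightarrow\lambda$ for each $\gamma<\lambda^+$.
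For $\delta\in E$, the family
$$\mathcal C_\delta:=\{C_\alpha\cap\delta\mid \alpha>\delta\ \&\ \sup(C_\alpha\cap\delta)=\delta\}$$
has size at most $\lambda$. Each of its members is a proper initial segment of some $C_\alpha$, and so has size less than $\lambda$.
We may therefore write $\mathcal C_\delta$ as an increasing union $\bigcup_{i<\theta}\mathcal C_{\delta,i}$ with $|\bigcup\mathcal C_{\delta,i}|\le\lambda_i$ for all $i$. Let
$$A_{\delta,i}:=\bigcup\{e_\gamma^{-1}[\lambda_i]\mid \gamma\in\textstyle\bigcup\mathcal C_{\delta,i}\}.$$
This is a subset of $\delta$ of size at most $\lambda_i$.

Let $Z\subseteq\lambda^+$, and suppose that $S:=S(\vec A,Z)$ reflects at $\alpha$. Then $Z\cap\alpha$ is cofinal in $\alpha$.
Also $\cf(\alpha)>\theta$, since otherwise the limit points of a club in $\alpha$ of order-type $\cf(\alpha)$ would miss $E$.
For $\beta<\alpha$, let $\beta'$ be the least element of $C_\alpha$ above $\beta$.
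As $\cf(\alpha)>\theta$, there is an $i<\theta$ for which
$$Y:=\{\beta\in Z\cap\alpha\mid e_{\beta'}(\beta)<\lambda_i\}$$
is cofinal in $\alpha$. Pick $\delta\in S\cap\alpha$ that is a limit of both $Y$ and $C_\alpha$, and then $j\ge i$ with $C_\alpha\cap\delta\in\mathcal C_{\delta,j}$.
For each $\beta\in Y\cap\delta$ we have $\beta'\in C_\alpha\cap\delta$, and hence $\beta\in A_{\delta,j}$.
So $\sup(Z\cap A_{\delta,j})=\delta$, contrary to $\delta\in S$.
\end{proof}

\begin{lemma}\label{generic}
Assume $\lambda^{<\theta}=\lambda$ and $2^\lambda=\lambda^+$, and let $\vec A$ be a small matrix.
Then $\add(\lambda^+,1)$ adds a set $Z\subseteq\lambda^+$ for which $S(\vec A,Z)$ is stationary.
\end{lemma}
\begin{proof}
We force with the dense subset ${}^{<\lambda^+}2$ of $\add(\lambda^+,1)$.
Using $2^\lambda=\lambda^+$, enumerate it without repetitions as $\vec t=\langle t_\beta\mid\beta<\lambda^+\rangle$.
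Let $\dot Z$ name the set
$$Z:=\{\beta<\lambda^+\mid t_\beta\in G\},$$
where $G$ is the generic filter. As $|G|=\lambda^+$, the set $Z$ is cofinal in $\lambda^+$.

Suppose that $p$ forces $\dot D$ to be a club in $\lambda^+$. Shrinking the club, we may assume that $p$ forces it to consist of limit points of $\dot Z$.
It suffices to find $q\supseteq p$ and $\delta\in E$ such that $q$ forces $\delta\in\dot D$ and $\sup(\dot Z\cap A_{\delta,i})<\delta$ for all $i<\theta$.

Let $\chi$ be a large regular cardinal. Using $\lambda^{<\theta}=\lambda$, choose an increasing chain $\langle M_i\mid i<\theta\rangle$ of elementary submodels of $H_\chi$, each of size $\lambda$,
such that $\lambda\cup\{\lambda,\vec t,p,\dot D\}\subseteq M_0$ and $\{M_i\}\cup{}^{<\theta}M_i\subseteq M_{i+1}$ for all $i$.
Their union $M$ is closed under sequences of length less than $\theta$, and every element of $M$ of size at most $\lambda$ is a subset of $M$.
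The ordinals $\delta_i:=M_i\cap\lambda^+$ increase strictly to $\delta:=M\cap\lambda^+$, so that $\delta\in E$.

We construct an increasing sequence $\langle p_i\mid i<\theta\rangle$ of extensions of $p$, all in $M$, such that:
\begin{enumerate}
\item $p_i$ forces some particular ordinal in $(\delta_i,\delta)$ into $\dot D$;
\item $p_i\nsubseteq t_\beta$ for every $\beta\in A_{\delta,i}$.
\end{enumerate}
At stage $i$, the condition $r:=p\cup\bigcup_{j<i}p_j$ belongs to $M$.
Take $\lambda$ distinct extensions of $r$ with domain $\dom(r)+\lambda$, and extend each of them so that it forces some ordinal above $\delta_i$ into $\dot D$.
The result is an antichain $X$ of size $\lambda$. By elementarity we may take $X\in M$. Then $X\subseteq M$ and, by elementarity again, every member of $X$ satisfies~(1).
Each $t_\beta$ extends at most one member of $X$, and $|A_{\delta,i}|<\lambda$. So some $p_i\in X$ satisfies~(2) as well.

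Let $q:=\bigcup_{i<\theta}p_i$. By~(1), $q$ forces $\delta\in\dot D$.
Now let $G$ be a generic filter containing $q$, and let $i<\theta$.
If $\beta\in Z\cap A_{\delta,i}$, then $t_\beta$ and $p_i$ both lie in $G$, so they are comparable, and (2) gives $t_\beta\subseteq p_i$. That is,
$$Z\cap A_{\delta,i}\subseteq\{\beta<\lambda^+\mid t_\beta\subseteq p_i\}.$$
The set on the right has size at most $\lambda$ and belongs to $M$, so its supremum lies in $M\cap\lambda^+=\delta$.
\end{proof}

It remains to put the two lemmas together.

\begin{thma}
Let $\lambda$ be a singular cardinal such that $\square^*_\lambda$ holds and $\lambda^{<\cf(\lambda)}=\lambda$.
Then $\add(\lambda^+,1)$ forces that $E^{\lambda^+}_{\cf(\lambda)}$ has a non-reflecting stationary subset.
\end{thma}
\begin{proof}
The poset $\add(\lambda^+,1)$ is isomorphic to its own square, so any extension by it has the form $\V[g_0][g_1]$ for mutually generic functions $g_0,g_1:\lambda^+\rightarrow2$.
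Since no new $\lambda$-sequences are added, $\V[g_0]$ satisfies our hypotheses and has the same $\add(\lambda^+,1)$ as $\V$.
By density, every function from $\lambda$ to $2$ has the form $\xi\mapsto g_0(\beta+\xi)$ for some $\beta<\lambda^+$, so $2^\lambda=\lambda^+$ holds in $\V[g_0]$.
Replacing $\V$ by $\V[g_0]$, we may thus assume that $2^\lambda=\lambda^+$.

Let $\vec A$ be given by Lemma~\ref{matrix}. By Lemma~\ref{generic}, the extension contains a set $Z$ for which $S(\vec A,Z)\subseteq E$ is stationary.
Let $\alpha<\lambda^+$ have uncountable cofinality. Then $Z\cap\alpha\in\V$, and $S(\vec A,Z)$ agrees with $S(\vec A,Z\cap\alpha)$ below $\alpha$.
By the choice of $\vec A$, some club in $\alpha$ from $\V$ is disjoint from this set. Hence $S(\vec A,Z)$ is non-reflecting.
\end{proof}

\begin{remark}
The hypothesis $\lambda^{<\cf(\lambda)}=\lambda$ serves only to keep the sequence of conditions inside $M$ at limit stages.
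We do not know whether it can be omitted when $\cf(\lambda)>\omega$.
\end{remark}

\section{An application: indestructible reflection and weak square}

\begin{proof}[Proof of Corollary~A]
Let $\lambda>\kappa$ have countable cofinality, so that $\lambda^{<\cf(\lambda)}=\lambda$.
The poset $\add(\lambda^+,1)$ is ${<}\kappa$-directed closed and preserves $\lambda^+$, so it forces that all stationary subsets of $E^{\lambda^+}_\omega$ reflect.
By Theorem~A, $\square^*_\lambda$ fails.
\end{proof}

Fuchs and Rinot showed that the effect of Martin's Maximum (\MM) on weak square can be explained by indestructible reflection \cite[Theorem~3.3]{FR}.
For countable cofinality, their explanation no longer requires simultaneous reflection or a bound on the continuum.

\begin{cor}[Cummings and Magidor, {\cite[Theorem~1.2]{CM}}]
Under \MM, there is no $\square^*_\lambda$-sequence for any singular $\lambda$ of countable cofinality.
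\end{cor}
\begin{proof}
By \cite{FMS}, \MM\ implies that for every regular $\mu\ge\omega_2$, every stationary subset of $E^\mu_\omega$ reflects.
By \cite[Theorem~4.3]{Lar}, \MM\ is preserved by ${<}\omega_2$-directed closed forcing.
So Corollary~A applies with $\kappa:=\omega_2$.
\end{proof}

\begin{thebibliography}{CFM01}

\bibitem[CFM01]{CFM}
James Cummings, Matthew Foreman, and Menachem Magidor.
\newblock Squares, scales and stationary reflection.
\newblock {\em J. Math. Log.}, 1(1):35--98, 2001.

\bibitem[CM11]{CM}
James Cummings and Menachem Magidor.
\newblock Martin's maximum and weak square.
\newblock {\em Proc. Amer. Math. Soc.}, 139(9):3339--3348, 2011.

\bibitem[Dev79]{Dev}
Keith~J. Devlin.
\newblock Variations on $\diamondsuit$.
\newblock {\em J. Symbolic Logic}, 44(1):51--58, 1979.

\bibitem[FMS88]{FMS}
Matthew Foreman, Menachem Magidor, and Saharon Shelah.
\newblock Martin's maximum, saturated ideals, and nonregular ultrafilters.~I.
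\newblock {\em Ann. of Math. (2)}, 127(1):1--47, 1988.

\bibitem[FR18]{FR}
Gunter Fuchs and Assaf Rinot.
\newblock Weak square and stationary reflection.
\newblock {\em Acta Math. Hungar.}, 155(2):393--405, 2018.
\newblock Numbering as in arXiv:1711.06213.

\bibitem[Lar00]{Lar}
Paul Larson.
\newblock Separating stationary reflection principles.
\newblock {\em J. Symbolic Logic}, 65(1):247--258, 2000.

\bibitem[LM24]{LM}
Maxwell Levine and Heike Mildenberger.
\newblock Good scales and non-compactness of squares.
\newblock arXiv:2412.16071, 2024.

\bibitem[Rin10]{Rin10}
Assaf Rinot.
\newblock A relative of the approachability ideal, diamond and non-saturation.
\newblock {\em J. Symbolic Logic}, 75(3):1035--1065, 2010.

\bibitem[Rin11]{Rin11}
Assaf Rinot.
\newblock Jensen's diamond principle and its relatives.
\newblock In {\em Set theory and its applications}, volume 533 of {\em Contemp. Math.}, pages 125--156. Amer. Math. Soc., 2011.
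\newblock arXiv:0911.2151.

\bibitem[She84]{She}
Saharon Shelah.
\newblock Diamonds, uniformization.
\newblock {\em J. Symbolic Logic}, 49(4):1022--1033, 1984.

\bibitem[Sil71]{Sil}
Jack Silver.
\newblock The independence of Kurepa's conjecture and two-cardinal conjectures in model theory.
\newblock In {\em Axiomatic Set Theory}, Proc. Sympos. Pure Math., Vol.~XIII, Part~I, pages 383--390. Amer. Math. Soc., 1971.

\bibitem[Zem10]{Zem}
Martin Zeman.
\newblock Diamond, GCH and weak square.
\newblock {\em Proc. Amer. Math. Soc.}, 138(5):1853--1859, 2010.

\end{thebibliography}
\end{document}
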